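# Heavy-tail directed polymers in every dimension: energy–entropy limits and the onset of superdiffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the directed polymer in dimension $1+d$, with weights of tail index $\alpha$ and inverse temperature $\beta_n\to0$. Berger and Torri found its weak-coupling limits for $d=1$ and $\alpha<2$, $\alpha\ne1/2$. We prove the energy–entropy limit for every $d\ge1$ and $\alpha\in(d/2,d+1)$, together with convergence of the trajectory to the maximizer. We describe the passage from diffusive to superdiffusive behavior in a larger range: all $\alpha>d/2$ if $d\ge2$, and $\alpha\in(1/2,6)$ if $d=1$. At $\alpha=d/2$ we show that the wandering exponent can be random, which disproves a prediction of Berger and Torri.

## 1. Introduction

### 1.1. The model

Let $S$ be the simple random walk on $\mathbb Z^d$, with law $\mathbf P$ and kernel $p_t(x)=\mathbf P(S_t=x)$. Set $R_n=\max_{t\le n}|S_t|$. Let $(\omega_{t,x})$ be i.i.d. nonnegative variables with law $\mathbb P$, such that
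$$\mathbb P(\omega>x)=L(x)x^{-\alpha},\qquad L\text{ slowly varying}.$$
The polymer measure and the partition function $Z_n$ are defined by
$$\frac{d\mathbf P^\omega_n}{d\mathbf P}=\frac1{Z_n}\exp\Big(\beta_n\sum_{t=1}^n\omega_{t,S_t}\Big).$$

### 1.2. Earlier work on heavy tails

The ballistic regime $R_n\asymp n$ was treated by Auffinger and Louidor [1], following Hambly and Martin [9]. For $d=1$, Dey and Zygouras [7] obtained the diffusive limits and conjectured a variational limit in the intermediate regime. Berger and Torri [3, 4] proved that conjecture for $\alpha\in(1/2,2)$ and identified five regimes. They left open higher dimensions, path localization, the case $\alpha=1/2$, and the case $\alpha\ge2$ [3, §2.5].

Berger, Torri and Wei [5] later studied a non-directed analogue in $d\ge2$. Diffusive-scale limits are also known for Gibbs weights in product form [2] and for spatially correlated disorder [6].

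We settle the first three questions of [3] in the sub-ballistic regimes. For the fourth, we reach the scale $R_n\asymp\sqrt{n\log n}$.

## 2. Main results

### 2.1. Scales and regimes

Let $m(x)=\inf\{y:\mathbb P(\omega>y)\le1/x\}$. Reaching distance $h$ costs entropy of order $h^2/n$, and gives access to energy of order $\beta_nm(nh^d)$. For $\alpha>d/2$ we therefore set
$$h_n=\inf\{h\ge\sqrt n:\ h^2/n\ge\beta_nm(nh^d)\},\qquad W_n=h_n^2/n .$$
Then $\beta_nm(nh_n^d)\le W_n$, and the two sides are equivalent when $W_n\to\infty$. We keep the numbering of [3], where Regime 1 is ballistic:

- **Regime 2:** $\log n\ll W_n\ll n$. Here we set $\kappa=0$.
- **Regime 3:** $(\log n)/W_n\to\kappa\in(0,\infty)$.
- **Regime 4:** $1\ll W_n\ll\log n$.
- **Regime 5:** $W_n$ is bounded, that is, $\beta_nm(n^{1+d/2})$ is bounded.

The centered free energy is
$$F_n=\log Z_n-n\lambda_n,\qquad \lambda_n=\log\mathbb E[e^{\beta_n\omega}\mid\beta_n\omega\le1].$$

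### 2.2. The limiting variational problem

Let $\mathcal P$ be a Poisson process on $(0,\infty)\times[0,1]\times\mathbb R^d$ with intensity $\mu=\frac\alpha2w^{-\alpha-1}\,dw\,dt\,dx$. For a finite set $\Delta\subset\mathcal P$, let $\pi(\Delta)$ be its total weight. Let $s_\Delta$ be the path from the origin that interpolates its points $(t,x)$ linearly and is constant afterwards. Define
$$\mathrm{Ent}(s)=\frac d2\int_0^1|s'|^2,\qquad I(\Delta)=\mathrm{Ent}(s_\Delta)+\frac{d\kappa}2|\Delta|,\qquad\Phi(\Delta)=\pi(\Delta)-I(\Delta),$$
$$\mathcal T_\kappa=\sup_\Delta\Phi(\Delta),\qquad\mathcal T_\kappa^+=\sup_{\Delta\ne\emptyset}\Phi(\Delta),\qquad\mathcal W=\sup_{(w,t,x)\in\mathcal P}\Big\{w-\frac{d|x|^2}{2t}\Big\}.$$

**Proposition 2.1.** Let $\alpha>d/2$, and assume $\kappa>0$ or $\alpha<d+1$. Almost surely:

1. $\mathcal T_\kappa<\infty$ and $\mathcal W>0$. In particular $\mathcal T_\kappa^+>-d\kappa/2$.
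2. There is a path $s^*_\kappa$ such that $s_{\Delta_k}\to s_\kappa^*$ uniformly whenever $\Phi(\Delta_k)\to\mathcal T_\kappa$. It vanishes identically if and only if $\mathcal T_\kappa=0$.

If $\kappa>0$, then $\mathcal T_\kappa^+$ has no atoms and takes both signs with positive probability.

For $d=1$ and $\kappa=0$, finiteness and uniqueness of the maximizer are due to [4].

In Regimes 2–4, consider the points $(\beta_n\omega_{t,x}/W_n,\ t/n,\ x/h_n)$, over sites of the correct parity with $\beta_n\omega_{t,x}>1$. They converge in law to $\mathcal P$ on each set $\{w>y,\ |x|\le q\}$. As in [3], we use Skorokhod's representation to make this convergence almost sure. The remaining weights are then sampled independently. Convergence in probability refers to this coupling.

### 2.3. Main results I: the case $\alpha>d/2$

Throughout this subsection we assume
$$\alpha>d/2;\qquad\alpha<6\ \text{ if }d=1;\qquad\alpha<d+1\ \text{ in Regime 2}.\tag{H}$$

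**Theorem 2.2 (Regimes 2 and 3).** For every $\delta>0$, in probability,
$$\frac{F_n}{W_n}\to\mathcal T_\kappa,\qquad\mathbf P_n^\omega\Big(\max_{t\le n}\big|S_t/h_n-s^*_\kappa(t/n)\big|>\delta\Big)\to0 .$$

In particular, let $\beta_n=n^{-\gamma}$ with $\frac{1+d}\alpha-1<\gamma<\frac{2+d}{2\alpha}$ and $\alpha\in(d/2,d+1)$. Then the wandering exponent is $\frac{1+\alpha(1-\gamma)}{2\alpha-d}$, as predicted in [3, §2.5.4].

We call the polymer *diffusive* if $\mathbf P_n^\omega(A_n)-\mathbf P(A_n)\to0$ in probability for every deterministic sequence of events $A_n$. This implies an invariance principle.

Put $\alpha_d=\min(2,1+2/d)$ and $G_n=\sum_{t\le n}p_{2t}(0)$. For $\alpha>\alpha_d$, define:

- if $d\le2$: $\sigma_n=\beta_n\sqrt{G_n}$ and $\mathcal X\sim\mathcal N(0,\operatorname{Var}\omega)$;
- if $d\ge3$: $\sigma_n=\beta_n$ and $\mathcal X=\sum_{t\ge1,x}p_t(x)(\omega_{t,x}-\mathbb E\omega)$.

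Finally, let $\vartheta=\min\{\frac d2,\ \frac{d+2}{2\alpha}-\frac14\mathbf 1_{d=1}\}$. Thus $\vartheta<d/2$ exactly when $\alpha>\alpha_d$.

**Theorem 2.3 (Regime 3).** On the event $\{\mathcal T_\kappa=0\}$ the polymer is diffusive. Moreover, in probability,
$$\frac{\log|F_n|}{\log n}\to\max\big\{-\vartheta,\ \min(\mathcal T_\kappa^+/\kappa,\,0)\big\}.$$

**Theorem 2.4 (Regimes 4 and 5).** The polymer is diffusive, and the following limits hold in law.

1. If $\alpha>\alpha_d$, then $F_n/\sigma_n\to\mathcal X$.
2. If $\alpha<\alpha_d$, then in Regime 4, $W_n^{-1}\log(n^{d/2}F_n)\to\mathcal W$.
3. If $\alpha<\alpha_d$ and $\beta_nm(n^{1+d/2})\to\hat\beta\in(0,\infty)$, then
$$n^{d/2}F_n\to2\int(e^{\hat\beta w}-1)\,g(t,x)\ d\big(\mathcal P-\mathbf 1_{\{\hat\beta w\le1\}}\mu\big),$$
where $g(t,x)=(d/2\pi t)^{d/2}e^{-d|x|^2/2t}$.

So diffusivity is lost in Regime 3 throughout the range (H). For $\alpha>\alpha_d$ the picture differs from that of [3]. The free energy does not distinguish Regime 4 from Regime 5, and Regime 3 has a second random transition, at $\mathcal T_\kappa^+=-\kappa\vartheta$.

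### 2.4. Main results II: the case $\alpha\le d/2$

Define
$$\varrho_n(r)=nr^d\,\mathbb P(\beta_n\omega>r^2/n),\qquad\Lambda_n(r)=\int_r^n\varrho_n(s)\frac{ds}s,\qquad c_d=\frac{(2/d)^{d/2}\,|\mathbb S^{d-1}|}{d+2},$$
with $|\mathbb S^0|=2$.

**Theorem 2.5.** Assume the sub-ballistic condition $\beta_nm(n^{1+d})/n\to0$.

1. If $\alpha<d/2$, then $Z_n\to1$ and $\|\mathbf P_n^\omega-\mathbf P\|_{TV}\to0$ in probability.
2. If $\alpha=d/2$, then for every sequence $r_n\in[\sqrt{n\log n},n]$,
$$\mathbb E\mathbf P_n^\omega(R_n\le r_n)=e^{-c_d\Lambda_n(r_n)}+o(1),\qquad\mathbb P(\log Z_n\le r_n^2/n)=e^{-c_d\Lambda_n(r_n)}+o(1).$$

**Corollary 2.6.** Let $\mathbb P(\omega>x)\sim x^{-d/2}$ and $\beta_n=\hat\beta\,n^{-1-2/d}(\log n)^{-2/d}$. Under $\mathbb E\mathbf P^\omega_n$,
$$\frac{\log R_n}{\log n}\to\max\Big\{\frac12,\ 1-\frac{\mathcal E}{c_d\hat\beta^{d/2}}\Big\}\quad\text{in law},$$
where $\mathcal E$ is a standard exponential variable.

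For $d=1$ and this tail, [3, §2.5.1] predicts that only the scales $\sqrt n$ and $n$ occur. The corollary shows that this is false.

### 2.5. Comments and open questions

*The ranges.* We have $\mathcal T_0=\infty$ when $\alpha>d+1$. Indeed, take the best point in each of $k$ evenly spaced boxes of side $1/2k$ along the time axis. This costs bounded entropy and collects energy of order $k^{1-(d+1)/\alpha}$. For $d=1$ and $\alpha>6$, the stochastic heat equation already appears inside Regime 5 [7, Thm. 1.1], so Theorem 2.4 fails.

*What is not proved.* The natural complete statement would cover Regime 2 for $\alpha\ge d+1$, with a renormalized variational problem as the limit. We do not obtain it. In Regimes 4 and 5 we also give no limit law for $F_n$ when $\alpha=\alpha_d$, or when $\alpha<\alpha_d$ and $\beta_nm(n^{1+d/2})\to0$.

### 2.6. Plan of the proofs

We follow the scheme of [3]: confine the paths, separate the weights with Hölder's inequality, and pass to the limit on finitely many weights. There are two main changes.

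- The last-passage estimates of [4] are replaced by a fractional moment bound valid in every dimension. Fractional moments are a standard tool for disordered systems; see for instance [8].
- The small weights are averaged out exactly, which produces the centering $n\lambda_n$.

Section 3 contains these estimates. Sections 4 and 5 treat $\alpha>d/2$, and Section 6 treats $\alpha\le d/2$.

## 3. Energy–entropy estimates

### 3.1. Preliminaries

We often drop the index $n$. In all the cases considered, $\beta\le n^{-c}$ for some $c>0$.

Call a site *big* if $\beta\omega>1$. Set $\zeta=\beta\omega\mathbf 1_{\{\beta\omega>1\}}$ and $\nu=\mathbb P(\beta\omega>1)$. Let $u=\beta\omega$ at sites that are not big. At big sites, let $u$ be a fresh sample of $\beta\omega$ conditioned on $\beta\omega\le1$. The field $u$ is i.i.d. and independent of $\zeta$, and
$$\mathbb Ee^u=e^\lambda,\qquad\max(u,\zeta)\le\beta\omega\le u+\zeta .$$

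For a field $f$, write $Z^f(A)=\mathbf E[\exp(\sum_{t\le n}f_{t,S_t});A]$, omitting $A$ when it is the whole space. Put $\bar Z=Z^{\beta\omega-\lambda}$ and $B=\bar Z-Z^{u-\lambda}\ge0$. Then
$$\mathbb E[\bar Z(A)\mid\zeta]\le Z^\zeta(A),\qquad\mathbb E[B\mid\zeta]\le Z^\zeta-1.\tag{3.1}$$

We use the standard bounds
$$p_t(x)\le e^{-|x|^2/2t},\qquad p_t(x)\le Ct^{-d/2}e^{-c|x|^2/t},\qquad\mathbf P(R_n>r)\le2d\,e^{-r^2/2dn}.\tag{3.2}$$
Suppose that $t\to\infty$, that $|x|=o(t)$, and that the parity is correct. The local limit theorem [10, Ch. 2], applied to the walk tilted to have mean step $x/t$, gives
$$p_t(x)=2\Big(\frac d{2\pi t}\Big)^{d/2}\exp\Big(-(1+o(1))\frac{d|x|^2}{2t}+o(1)\Big).\tag{3.3}$$
The tilted kernel is at most $Cs^{-d/2}$ at time $s$, and at least $ct^{-d/2}$ at $(t,x)$. Hence each half of the bridge to $(t,x)$ has increments whose density, relative to the tilted walk, is at most $C$.

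Fix $a'<\alpha<a$ with $a>d/2$. Take $a<d+1$ if $\alpha<d+1$, and $a'>d/2$ if $\alpha>d/2$. Let $h\ge\sqrt n$ and $W=h^2/n$ satisfy $\beta m(nh^d)\le W$. Potter's bounds give
$$\mathbb P(\beta\omega>yW)\le\frac C{nh^d}\max(y^{-a},y^{-a'})\quad\text{if }yW\ge\tfrac12,\qquad n\nu\le CW^ah^{-d}.\tag{3.4}$$

### 3.2. The energy of intermediate weights

For $M\ge1$ and $y>0$, let $Z^{M,y}\ge1$ be the partition function of the field $M\zeta\mathbf 1_{\{\zeta\le yW\}}$.

**Lemma 3.1.** Let $h,W$ be as in (3.4). Assume $\alpha<d+1$ or $W\le C_0\log n$. There is $c\in(0,1]$ such that, for all $M,p\ge1$ and all large $n$,
$$\|\log Z^{M,y}\|_{L^p}\le C\,W(y+y^c),\qquad C=C(M,p,C_0).$$
This holds for all $y>0$ if $\alpha>d/2$, and for $y\le1$ in any case.

*Proof.* First mark sites independently with probability $\nu'$, and give them weight $w\ge1$. The resulting partition function is
$$Z'=\sum_\Delta(e^w-1)^{|\Delta|}\,\mathbf P(\Delta\subset S),$$
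where the sum runs over sets of marked sites. By (3.2), $\sum_xp_t(x)^{1/w}\le C(tw)^{d/2}$. Since $z\mapsto z^{1/w}$ is subadditive, for every $r>0$,
$$\mathbb E(Z')^{1/w}\le e^{rn}\sum_{k\ge0}\Big(Ce\,\nu'\sum_{t\ge1}(tw)^{d/2}e^{-rt}\Big)^k\le e^{rn}\sum_{k\ge0}\big(C'\nu'w^{d/2}r^{-1-d/2}\big)^k .$$
Choose $r$ so that the last ratio equals $1/2$. Then $\mathbb P(\log Z'>w(rn+s))\le2e^{-s}$, and therefore
$$\|\log Z'\|_{L^p}\le Cw\Big(1+\big(\nu'n^{1+d/2}w^{d/2}\big)^{2/(d+2)}\Big).\tag{3.5}$$

Now split the big weights into the classes $\zeta\in(y_jW/2,\,y_jW]$, with $y_j=2^{-j}y$ and $j\ge0$. Only classes with $y_jW>1$ matter. Apply Hölder's inequality with exponents $e_j=2^{\varepsilon j}/(1-2^{-\varepsilon})$. For class $j$, use (3.5) with $w=Me_jy_jW$.

Since $n^{1+d/2}W^{d/2}=nh^d$, the bound (3.4) shows that class $j$ contributes at most
$$CWe_j(y_j+y_j^c),\qquad c=1-\frac{2a-d}{d+2}.$$
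If $\alpha<d+1$, then $c>0$, and we can sum over $j$ after choosing $\varepsilon<c$.

Otherwise $W\le C_0\log n$. Use Cauchy–Schwarz to separate the weights $\zeta\le y_0W$, where $y_0=1/(8MC_0)$. By (3.4), their partition function has mean at most $(1+\nu n^{1/4})^n\le2$. Its logarithm therefore has bounded $L^p$ norm, and it vanishes if $yW\le1$. In the remaining classes $y_j\ge y_0$, so $y_j^c\le Cy_j$. Taking $\varepsilon=1/2$ gives the bound $CWy$. ∎

### 3.3. Transversal fluctuations

**Proposition 3.2.** Assume (H), and fix $M\ge1$. For all large $q$ and $n$,
$$\mathbb P\big(Z^{M\zeta}(R_n>qh)>e^{-cq^2W}\big)\le Cq^{-c}.$$
Moreover, $W^{-1}\log Z^{M\zeta}$ is tight.

*Proof.* Fix $\theta\in(d/a',2)$. By (3.4), all weights $\zeta$ with $|x|\le2qh$ are at most $q^\theta W$, except with probability $Cq^{d-\theta a'}$. On that event, Cauchy–Schwarz gives
$$Z^{M\zeta}(qh<R_n\le2qh)^2\le2d\,e^{-q^2W/2d}\,Z^{2M,q^\theta}.$$
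By Lemma 3.1, $\log Z^{2M,q^\theta}\le q^2W/4d$, except with probability $Cq^{\theta-2}$. Summing over $q,2q,4q,\dots$ proves the first claim. On the same event $Z^{M\zeta}(R_n\le qh)\le Z^{M,q^\theta}$, which gives tightness. ∎

### 3.4. The small weights

Let $\Delta$ be a set of $k$ sites of the correct parity, with $k$ fixed. Suppose that their positions are $o(n)$, and that their times are at distance of order $n$ from each other and from $0$. Let $\mathbf Q_\Delta=\mathbf P(\,\cdot\mid\Delta\subset S)$ and
$$V_\Delta=\mathbf Q_\Delta\Big[\prod_te^{u_{t,S_t}-\lambda}\Big],$$
where the product omits the times of $\Delta$. We allow $\Delta=\emptyset$.

**Lemma 3.3.** Assume (H).

1. Under $\mathbf Q_\Delta$, the walk deviates by more than $r$ from the interpolation of $\Delta$ with probability at most $C_ke^{-cr^2/n}$, where $c$ does not depend on $k$.
2. $V_\Delta\to1$ in $L^2$, unless $d=1$ and $W>\sqrt n$. In that case $\log V_\Delta\ge-o(W)$ in probability.

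*Proof.* Split the path into $2k$ half-bridges and a final free stretch. The first claim follows from the density bound after (3.3) and Azuma's inequality.

Let $v=\operatorname{Var}(e^{u-\lambda})\le C\mathbb Eu^2$. Then $\mathbb EV_\Delta=1$ and $\mathbb EV_\Delta^2=\mathbf Q_\Delta^{\otimes2}[(1+v)^O]$, where $O$ counts the meetings of the two walks outside $\Delta$. For two tilted walks with the same starting point, expanding the product gives
$$\mathbf E^{\otimes2}(1+v)^O\le\sum_{j\ge0}(CvG_n)^j .$$
Hölder's inequality over the $2k+1$ stretches, with the density bound, now yields $\mathbb EV_\Delta^2\to1$ whenever $vG_n\to0$. We check this condition.

- If $d\ge2$, then $v\le n^{-c}$ and $G_n\le C\log n$.
- If $d=1$ and $2\le\alpha<6$, then $W\le C\log n$. Hence $vG_n\le n^{1/2-3/\alpha+o(1)}$.
- If $d=1$ and $\alpha<2$, Karamata's theorem gives $\mathbb Eu^2\le C\nu$. Hence $vG_n\le CW^{a-1/2}/n$, which tends to $0$ if $W\le\sqrt n$.

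In the remaining case, Jensen's inequality gives $\log V_\Delta\ge\sum\mathbf Q_\Delta(S_t=x)(u_{t,x}-\lambda)$. This sum has mean at least $-Cn\nu$ and variance at most $Cn\nu$. Since $h\ge W$ and $a<2$, we have $n\nu\le CW^{a-1}=o(W)$. ∎

## 4. Regimes 2 and 3

### 4.1. The variational problem: proof of Proposition 2.1

Let $\pi^{<y}$ count only the weights below $y$, and put
$$\mathcal T^{M,y}=\sup_\Delta\{M\pi^{<y}(\Delta)-I(\Delta)\}.$$
Take a sequence $\beta_n$ in Regime 2 or 3 with the given $\kappa$. For a finite $\Delta\subset\mathcal P$, let $\Delta_n$ be the corresponding lattice sites. By (3.3),
$$W^{-1}\log\mathbf P(\Delta_n\subset S)\to-I(\Delta).\tag{4.1}$$
Lemma 3.1 and Fatou's lemma therefore give $\mathbb E\mathcal T^{M,y}\le C_M(y+y^c)$. In particular $\mathcal T^{M,y}\downarrow0$ as $y\downarrow0$.

*Finiteness.* If $I(\Delta)\le q^2$, then $\Delta$ lies in $\{|x|\le2q\}$. Let $\theta$ be as in Proposition 3.2. By Borel–Cantelli, for all large dyadic $q$ the weights in this region are below $q^\theta$, and $\mathcal T^{2M,q^\theta}\le q^2/8$. For $q^2/4<I(\Delta)\le q^2$ it follows that $M\pi(\Delta)\le\frac34I(\Delta)$. Hence
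$$\mathcal T^{(M)}:=\sup_\Delta\{M\pi(\Delta)-I(\Delta)\}<\infty,$$
and $I$ is bounded on sets where $\Phi$ is bounded below. Also $\mathcal W>0$, because $\mu(w>d|x|^2/2t)=\infty$ when $2\alpha>d$.

*Stability.* For $z=(w,t,x)\in\mathcal P$, the quantity $\sup_{\Delta\ni z}\Phi$ equals $w$ plus a function of $(t,x)$ and $\mathcal P\setminus\{z\}$. By the Mecke formula, almost surely no point $z$ satisfies $\sup_{\Delta\ni z}\Phi=\sup_{\Delta\not\ni z}\Phi$. Thus every maximizing sequence $(\Delta_k)$ converges pointwise to the same, possibly infinite, set $\Delta^*$.

Since $\pi^{<y}\le(I+\mathcal T^{M,y})/M$, the small weights are uniformly negligible along the sequence. Hence $\pi(\Delta_k)\to\pi(\Delta^*)$.

The paths $s_{\Delta_k}$ have bounded entropy, so they have uniform limit points. Any limit point $s$ passes through $\Delta^*$. Lower semicontinuity gives
$$\mathcal T_\kappa\le\pi(\Delta^*)-\mathrm{Ent}(s)-\tfrac{d\kappa}2|\Delta^*|,$$
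where the last term is absent if $\kappa=0$. For any path through $\Delta^*$, the reverse inequality holds, by considering finite subsets of $\Delta^*$.

So $s$ minimizes $\mathrm{Ent}$ among paths through $\Delta^*$. By strict convexity this minimizer $s_\kappa^*$ is unique. It vanishes exactly when $\Delta^*=\emptyset$, that is, when $\mathcal T_\kappa=0$.

*The case $\kappa>0$.* Take nonempty sets with $\Phi(\Delta_k)\to\mathcal T_\kappa^+>-d\kappa/2$. They have bounded cardinality and bounded entropy, and their total weight is bounded below. Hence some point $z$ belongs to infinitely many of them, and $\mathcal T_\kappa^+=\sup_{\Delta\ni z}\Phi$. The Mecke formula then excludes atoms.

A single heavy point makes $\mathcal T_\kappa^+$ positive. For the other sign, take $q$ large and consider two decreasing events of positive probability:

- $\Phi(\Delta)\le0$ whenever $I(\Delta)>q^2$;
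- no weight in $\{|x|\le2q\}$ exceeds $d\kappa/2$.

By Harris's inequality their intersection has positive probability, and on it $\mathcal T_\kappa^+\le0$. ∎

### 4.2. Proof of Theorem 2.2

**Step 1: lower bound.** Let $\Delta\subset\mathcal P$ have $k$ points. Keeping only the paths through $\Delta_n$ gives
$$\bar Z\ge e^{\sum_{\Delta_n}\zeta-k\lambda}\,\mathbf P(\Delta_n\subset S)V_{\Delta_n},\qquad B\ge\big(e^{\sum_{\Delta_n}\zeta}-e^k\big)e^{-k\lambda}\,\mathbf P(\Delta_n\subset S)V_{\Delta_n}.\tag{4.2}$$
Apply Lemma 3.3 conditionally on $\zeta$, and use (4.1). In probability,
$$W^{-1}\log\bar Z\ge\mathcal T_\kappa-o(1),\qquad W^{-1}\log B\ge\mathcal T_\kappa^+-o(1).$$

**Step 2: reduction to finitely many weights.** Let $A$ be a set of paths, which may depend on $\zeta$ and $\mathcal P$. By (3.1) and Markov's inequality, $\bar Z(A)\le e^{o(W)}Z^\zeta(A)$ in probability. By Proposition 3.2, we may intersect $A$ with $\{R_n\le qh\}$ for $q$ large.

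Let $\Gamma_n$ be the set of sites with $|x|\le qh$ and $\zeta>yW$. After rescaling it converges to a finite subset of $\mathcal P$. For $\eta\in(0,1)$ and $M=1+1/\eta$, Hölder's inequality gives
$$Z^\zeta(A,\,R_n\le qh)\le\Big(\sum_{\Delta_n\subset\Gamma_n}e^{(1+\eta)\sum_{\Delta_n}\zeta}\,\mathbf P(\Delta_n\subset S)\,\mathbf Q_{\Delta_n}(A)\Big)^{\frac1{1+\eta}}(Z^{M,y})^{1/M}.\tag{4.3}$$
By Lemma 3.1, the last factor is negligible on the scale $W$ as $y\to0$. By (4.1), the logarithm of the term indexed by $\Delta_n$, divided by $W$, is at most
$$(1-\eta)\Phi(\Delta)+\eta\mathcal T^{(2)}+W^{-1}\log\mathbf Q_{\Delta_n}(A)+o(1).$$

**Step 3: conclusion.** We let $n\to\infty$, then $y\to0$, then $\eta\to0$, then $q\to\infty$. Taking $A$ to be the set of all paths gives $F_n/W\le\mathcal T_\kappa+o(1)$.

Next let $A$ be the event that the rescaled path is farther than $\delta$ from $s_\kappa^*$. By Proposition 2.1 there is a random $\varepsilon_\delta>0$ such that every $\Delta$ satisfies
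$$\Phi(\Delta)\le\mathcal T_\kappa-\varepsilon_\delta\qquad\text{or}\qquad\|s_\Delta-s_\kappa^*\|_\infty<\delta/2 .$$
In the second case, Lemma 3.3 gives $\mathbf Q_{\Delta_n}(A)\le Ce^{-c\delta^2W}$. Therefore
$$W^{-1}\log\bar Z(A)\le\mathcal T_\kappa-\min(\varepsilon_\delta,c\delta^2)+o(1).$$
Comparing with Step 1 proves localization. ∎

## 5. The diffusive phase

In this section $W\le C\log n$. Write
$$\bar Z=1+D+B,\qquad D=Z^{u-\lambda}-1.$$
For a deterministic event $A$, the variance of $Z^{u-\lambda}(A)$ is at most that of $Z^{u-\lambda}$, which tends to $0$ by Lemma 3.3. Hence **the polymer is diffusive whenever $B\to0$**.

### 5.1. Contribution of the small weights

Put $\phi_{t,x}=e^{u_{t,x}-\lambda}-1$ and $J_1=\sum_{t\le n,\,x}p_t(x)\phi_{t,x}$.

**Lemma 5.1.** In probability:

1. If $\alpha<\alpha_d$, then $D=O(W^an^{-d/2})$ and $D-J_1=o(n^{-d/2})$.
2. If $\alpha=\alpha_d$, then $|D|\le n^{-d/2+o(1)}$.
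3. If $\alpha>\alpha_d$, then $D/\sigma_n\to\mathcal X$ in law, and $\mathcal X$ has no atoms.

*Proof.* Expand $D=\sum_{k\ge1}J_k$, where $J_k$ has degree $k$ in $\phi$. For martingale differences and $b\in[1,2]$, the von Bahr–Esseen inequality [11] states that $\mathbb E|\sum X_i|^b\le2\sum\mathbb E|X_i|^b$. Iterating it, with sites ordered by decreasing time, gives
$$\|J_k\|_{L^b}\le\epsilon_n^k,\qquad\epsilon_n^b=2\,\mathbb E|\phi|^b\sum_{t\le n,\,x}p_t(x)^b.$$

If $\alpha<\alpha_d$, take $b\in(\max(1,\alpha),\alpha_d)$. Then $\mathbb E|\phi|^b\le C\nu$ and $\sum p^b\le Cn^{1+d/2-db/2}$. By (3.4), $\epsilon_n\le CW^an^{-d/2}$.

If $\alpha=\alpha_d$, take $b<\alpha$ close to $\alpha$, and use $\mathbb E|\phi|^b\le C\beta^b$ with $\beta\le n^{-(d+2)/2\alpha+o(1)}$.

If $\alpha>\alpha_d$, take $b=2$ for $d\le2$, and $b\in(1+2/d,\min(\alpha,2))$ for $d\ge3$. Dominated convergence gives $\phi/\beta\to\omega-\mathbb E\omega$ in $L^b$, and $\epsilon_n\asymp\sigma_n\to0$. So only $J_1$ matters, and we may replace $\phi$ by $\beta(\omega-\mathbb E\omega)$.

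For $d\le2$, Lindeberg's theorem applies. For $d\ge3$, we have $\sum p^b<\infty$, so the series $\mathcal X$ converges in $L^b$. By Lévy's criterion, a convergent independent series has an atom only if the product of the largest atoms of its terms is positive. Here that product is zero. ∎

### 5.2. Regime 3: proof of Theorem 2.3

Let $A_j$ be the event that the walk visits at least $j$ big sites. Then $B\le\bar Z(A_1)$, and
$$\mathbb E\mathbf P(A_j)\le(n\nu)^j\le n^{-jd/2+o(1)}.\tag{5.1}$$
Apply (4.3) with $A=A_1$. By (5.1), the term $\Delta_n=\emptyset$ has exponent at most $-d\kappa/2<\mathcal T_\kappa^+$. Together with Step 1 of §4.2, this gives
$$\frac{\log B}{\log n}\to\frac{\mathcal T_\kappa^+}\kappa\quad\text{in probability}.$$

On $\{\mathcal T_\kappa=0\}$ we have $\mathcal T_\kappa^+<0$ almost surely. Hence $B\to0$, the polymer is diffusive, and $F_n\sim B+D$.

If $\alpha\le\alpha_d$, Lemma 5.1 shows that $B$ dominates $D$. If $\alpha>\alpha_d$, it shows that $|D|=n^{-\vartheta+o(1)}$. Since $\mathcal T_\kappa^+\ne-\kappa\vartheta$ almost surely, one of the two terms dominates. Finally, on $\{\mathcal T_\kappa>0\}$, Theorem 2.2 gives $F_n\asymp\log n$. ∎

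### 5.3. Regimes 4 and 5: proof of Theorem 2.4

Now $W=o(\log n)$. Hölder's inequality, (5.1) and Proposition 3.2 give, for each fixed $M>1$,
$$Z^\zeta(A_j)\le\mathbf P(A_j)^{1-1/M}(Z^{M\zeta})^{1/M}\le(n\nu)^{j(1-1/M)}n^{o(1)}\tag{5.2}$$
in probability. Taking $j=1$ shows that $B\to0$, so the polymer is diffusive.

**Part 1.** Use $\nu\le C\beta^{a'}$, with $a'$ close to $\alpha$ and $M$ large. The resulting bound on $B/\sigma_n$ is increasing in $\beta$. At the largest allowed value, $\beta=n^{-(d+2)/2\alpha+o(1)}$, its exponent is arbitrarily close to $\vartheta-d/2<0$. Thus $B=o(\sigma_n)$, and Lemma 5.1 concludes.

For Parts 2 and 3, take $j=2$ and $M=5$ in (5.2). Expanding over the big sites gives
$$B=\sum_{z\text{ big}}p(z)\,(e^{\zeta_z}-e^{u_z})\,e^{-\lambda}\,V_{\{z\}}+o(n^{-d/2}),\tag{5.3}$$
where $p(z)=p_t(x)$ for $z=(t,x)$. Given $\zeta$, each term has mean at most $p(z)e^{\zeta_z}$.

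We first discard the far sites. Let $c$ be the constant in (3.2). By (3.4) and a dyadic union bound, all sites with $|x|>qh$ satisfy $\zeta\le c|x|^2/2n$, with probability tending to $1$ as $q\to\infty$. On that event their contribution to (5.3) has mean at most
$$C\nu\sum_{t\le n}\sum_{|x|>qh}t^{-d/2}e^{-c|x|^2/2t}\le CW^an^{-d/2}e^{-cq^2/4}.\tag{5.4}$$

**Part 2.** The region $|x|\le qh$ contains $O(W^a)$ big sites on average. With high probability it contains at most $W^{a+1}$ of them, and none before time $nW^{-a-1}$. Those with $\zeta\le yW$ therefore contribute at most $W^Ce^{yW}n^{-d/2}$ to (5.3).

The other big sites in this region converge to finitely many points of $\mathcal P$. Applying (3.3) to them, and using (4.2) for the lower bound, we get
$$W^{-1}\log(n^{d/2}B)\to\mathcal W>0 .$$
By Lemma 5.1, $D$ is negligible in comparison.

**Part 3.** The points $(\beta\omega/\hat\beta,\ t/n,\ x/\sqrt n)$ converge to $\mathcal P$, and $n^{d/2}p_t(x)\sim2g(t/n,x/\sqrt n)$ on compact sets away from $t=0$.

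By (5.4), only finitely many big sites matter in (5.3). At these sites $u_z\to0$ and $V_{\{z\}}\to1$. Hence $n^{d/2}B$ converges to the part of the limiting integral with $\hat\beta w>1$.

By Lemma 5.1 it remains to treat $n^{d/2}J_1$. Keep the terms with $u>\varepsilon$, $t\ge\delta n$ and $|x|\le q\sqrt n$, together with their compensator. These converge, jointly with $n^{d/2}B$, to the corresponding compensated Poisson sum.

With $b$ as in Lemma 5.1, the $b$-th moment of the centered remainder is asymptotically at most
$$C\big(\varepsilon^{b-\alpha}+\delta^{1+d/2-db/2}+e^{-cq^2}\big).$$
The same bound holds for the Poisson integral. Let $\varepsilon,\delta\to0$ and $q\to\infty$, and use $F_n\sim B+D$. ∎

## 6. The case $\alpha\le d/2$

Here $\beta\le n^{1-(1+d)/\alpha+o(1)}$. Since $\lambda\le C\beta^{\min(1,a')}$ for any $a'<\alpha$, we have $n\lambda\to0$. Moreover,
$$Z_n(A)\ge Z^\zeta(A)\ \text{ for all }A,\qquad\mathbb E[Z_n\mid\zeta]\le e^{n\lambda}Z^\zeta .$$
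So $Z_n/Z^\zeta\to1$, and the two Gibbs measures are close in total variation. We may therefore replace $\beta\omega$ by $\zeta$. The hypothesis of Theorem 2.5 reads $\varrho_n(n)\to0$.

### 6.1. At most one heavy site per scale

Let $\alpha=d/2$. By passing to subsequences and using monotonicity in $r_n$, we may assume that $\Lambda_n(r_n)\to\Lambda<\infty$.

Slow variation gives $\varrho_n(Ks)/\varrho_n(s)\to1$, uniformly for $s\ge\sqrt n$ and $K$ in compact subsets of $(0,\infty)$. It follows that
$$\sup_{r_n\le s\le n}\varrho_n(s)\to0 .$$
Indeed, if $\varrho_n(s_n)$ stayed bounded below, then $s_n/n\to0$ and $\Lambda_n(s_n)\to\infty$.

Let $s$ run over the scales $2^jr_n\le n$, $j\ge0$. Then $\sum_s\varrho_n(s)$ is bounded. Put
$$W_s=s^2/n,\qquad y_s=\varrho_n(s)^{1/4a}.$$
Call a site *$s$-heavy* if $|x|\le2s$ and $\zeta>y_sW_s$. By Potter's bounds, the expected number of $s$-heavy sites is at most $C\varrho_n(s)^{3/4}$. So there are two or more with probability at most $C\varrho_n(s)^{3/2}$.

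Fix $\eta\in(0,1/4)$ and $M=1+1/\eta$. Lemma 3.1 applies with $h=s$. Taking $p$ large gives
$$\mathbb P\big(\log Z^{M,y_s}>\eta W_s/8d\big)\le C\varrho_n(s)^2 .$$
Summing over $s$, with probability tending to $1$ we have:

- **(a)** for every $s$, there is at most one $s$-heavy site, and $\log Z^{M,y_s}\le\eta W_s/8d$;
- **(b)** no site with $|x|\le r_n$ is $s$-heavy for any $s$.

For (b), note that there is no $r_n$-heavy site with high probability, and that $y_sW_s$ increases with $s$.

### 6.2. Counting the profitable sites

For $\tau>0$, let $N_n(\tau)$ count the reachable sites with $|x|>r_n$ and $\zeta_{t,x}>\tau\log(1/p_t(x))$.

By (3.2), sites with $t\le\delta n$ contribute at most $C\delta(\Lambda+o(1))$ to its mean. If $K_n\to\infty$ slowly enough, sites with $|x|\le K_nr_n$ or $|x|\ge n/K_n$ contribute $o(1)$.

On the remaining sites, (3.3) gives $\log(1/p_t(x))\sim d|x|^2/2t$. By regular variation, and accounting for parity,
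$$\mathbb EN_n(\tau)\to\frac12\,|\mathbb S^{d-1}|\,\Lambda\int_0^1\Big(\frac{2t}{d\tau}\Big)^{d/2}dt=\tau^{-d/2}c_d\Lambda .$$
The indicators are independent and their probabilities tend to $0$ uniformly. Hence $N_n(\tau)$ is asymptotically Poisson with this mean.

### 6.3. Proof of Theorem 2.5 and Corollary 2.6

We work on the events (a) and (b). They imply
$$Z^\zeta(R_n\le r_n)\le e^{\eta r_n^2/8dn}.\tag{6.1}$$

*Suppose that $N_n(1+\eta)\ge1$.* With high probability a site counted by $N_n(1+\eta)$ has $|x|\ge K_nr_n$. Visiting it gives
$$Z^\zeta\ge p_t(x)^{-\eta}\ge e^{\eta K_n^2r_n^2/2n}.$$
By (6.1), $\mathbf P_n^\omega(R_n\le r_n)\to0$, and $\log Z_n>r_n^2/n$.

*Suppose that $N_n(1-2\eta)=0$.* An $s$-heavy site $z$, if there is one, satisfies $e^{(1+\eta)\zeta_z}\le p(z)^{-(1-\eta)}$. Also
$$\mathbf P(z\in S,\ R_n>s)\le p(z)^{1-\eta}\,\mathbf P(R_n>s)^\eta .$$
Hölder's inequality as in (4.3) therefore gives
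$$Z^\zeta(s<R_n\le2s)\le\big(2\mathbf P(R_n>s)^\eta\big)^{\frac1{1+\eta}}(Z^{M,y_s})^{1/M}\le Ce^{-\eta W_s/8d}.\tag{6.2}$$
The sum over $s$ tends to $0$. Since $Z^\zeta\ge1$, we get $\mathbf P_n^\omega(R_n>r_n)\to0$. By (6.1), also $\log Z_n\le r_n^2/n$.

Combining the two cases with §6.2 and letting $\eta\to0$ proves Part 2.

*The case $\alpha<d/2$.* Take $r_n=\sqrt{n\log n}$. Potter's bounds give $\varrho_n(s)\le C\varrho_n(n)(s/n)^c$, so $\sum_s\varrho_n(s)^{3/4}\to0$. With high probability there are no heavy sites at any scale, and (6.2) yields $Z^\zeta(R_n>r_n)\to0$.

The expected number of big sites with $|x|\le r_n$ is at most $C\varrho_n(r_n)(\log n)^a\to0$. Hence $Z_n\to1$. Since the weights are nonnegative, $\|\mathbf P_n^\omega-\mathbf P\|_{TV}\le Z_n-1$. This proves Part 1. ∎

*Proof of Corollary 2.6.* We have $\varrho_n(s)\sim\hat\beta^{d/2}/\log n$ uniformly in $s\ge\sqrt n$. Thus $\Lambda_n(n^\xi)\to\hat\beta^{d/2}(1-\xi)$, and Theorem 2.5 gives the limiting distribution function on $(1/2,1]$.

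It remains to exclude exponents below $1/2$. Take $r_n=\sqrt{n\log n}$. By Cauchy–Schwarz, (a) and (b), with high probability,
$$Z^\zeta(R_n\le n^{1/2-\varepsilon})^2\le n^C\,\mathbf P(R_n\le n^{1/2-\varepsilon})\le n^Ce^{-cn^{2\varepsilon}}\to0 .\qquad∎$$
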